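\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\tb{\operatorname{tb}}
\newcommand\rot{\operatorname{rot}}
\newcommand\Rot{\operatorname{Rot}}
\newcommand\tbbf{\overline{\tb}}
\newcommand\rotbf{\overline{\rot}}

\begin{document}

\title[Planar Legendrian $\Theta$-graphs in contact 3-manifolds]{Planar Legendrian $\Theta$-graphs in arbitrary contact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify topologically trivial Legendrian $\Theta$-graphs in every closed contact 3-manifold, up to Legendrian isotopy when the contact structure is tight and up to contactomorphism when it is overtwisted. This extends the classification of Lambert-Cole and O'Donnol in the standard 3-sphere. Exactly two overtwisted structures on $S^3$ contain such graphs with tight complement, and we list these graphs in terms of six self-linking numbers. In contrast with the tight case, infinitely many pairs of them share their ribbon and rotation invariant. We also determine all nondestabilizable graphs.
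\end{abstract}

\maketitle

\section{Introduction}

A graph embedded in a contact 3-manifold $(M,\xi)$ is {\it Legendrian} if its edges are everywhere tangent to $\xi$. The simplest graph whose cycles share edges is the $\Theta$-graph, in which three edges $e_1,e_2,e_3$ run from a vertex $v_1$ to a vertex $v_2$. An embedding is {\it topologically trivial} if it lies on an embedded sphere. From now on, a {\it graph} is a topologically trivial Legendrian embedding $\theta$ of the labeled $\Theta$-graph.

In $(S^3,\xi_{std})$, O'Donnol and Pavelescu determined the possible classical invariants of such graphs \cite{OP}. Lambert-Cole and O'Donnol then classified them \cite{LO-Theta}, using their work on Legendrian ribbons \cite{LO-Planar}. They showed that every graph is a stabilization of some $G_l$, where $l\in\frac12\ZZ$ and $l\geq-\frac12$. The front of $G_l$ consists of three cusp-free arcs between two points, and the lower two arcs cross $2l+1$ times.

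Overtwisted structures behave differently. Dymara found a Legendrian unknot with tight complement in an overtwisted sphere \cite{Dymara}, and Eliashberg and Fraser classified all such unknots \cite{EF}. Geiges and Onaran did the same for Hopf links \cite{GO}. Knots and links with overtwisted complement are treated in \cite{Etnyre,Chatterjee}, and boundaries of Legendrian ribbons in overtwisted manifolds are studied in \cite{BO}. We know of no earlier classification of $\Theta$-graphs in an overtwisted manifold.

In this paper we remove every hypothesis on the closed ambient contact manifold from the classification in \cite{LO-Theta}. Contact structures are cooriented and contactomorphisms preserve coorientations. Two graphs are {\it equivalent} if they differ by a contactomorphism and a Legendrian isotopy. A knot or graph is {\it loose} if its complement is overtwisted, and {\it non-loose} otherwise; the latter includes the case that $\xi$ is tight. Let $\xi_0=\xi_{std}$, let $\xi_1$ be the overtwisted structure on $S^3$ that contains non-loose unknots, and let $\xi_2=\xi_1\#\xi_1$. Their $d_3$-invariants are $-\frac12,\frac12,\frac32$.

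We begin with three consequences of the classification.

\begin{theorem}\label{thm:ambient}
A contact structure on $S^3$ contains a non-loose graph if and only if it is isotopic to $\xi_0$, $\xi_1$ or $\xi_2$.
\end{theorem}

In $\xi_0$, a graph is determined by its oriented ribbon and its rotation numbers. This fails for non-loose graphs in $\xi_2$.

\begin{theorem}\label{thm:nonsimple}
For every $m\geq5$, there are two inequivalent non-loose graphs in $(S^3,\xi_2)$ whose cycles have Thurston--Bennequin numbers $(m,1,1)$, whose rotation numbers agree, and whose oriented ribbons are smoothly isotopic.
\end{theorem}

\begin{theorem}\label{thm:nondestab}
A graph in a closed connected contact manifold $(M,\xi)$ admits no edge destabilization if and only if $\xi$ is tight and the graph is some $G_l$ in a Darboux ball.
\end{theorem}

We turn to the classification itself. Let $\gamma_{ij}$ be the oriented cycle $e_i-e_j$. The vectors $\tbbf,\rotbf\in\ZZ^3$ list the classical invariants of $\gamma_{12},\gamma_{23},\gamma_{31}$, and $\Rot$ is the sum of the entries of $\rotbf$. Put $\sigma(v)=1$ if $e_1,e_2,e_3$ are in positive cyclic order in the contact plane at $v$, and $\sigma(v)=-1$ otherwise. The invariants of every graph satisfy
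\[
\tb(\gamma_{ij})+\rot(\gamma_{ij})\equiv1 \pmod 2,\qquad \Rot=\tfrac12\big(\sigma(v_1)-\sigma(v_2)\big)
\]
\cite{OP,LO-Theta}. We call any $(\tbbf,\rotbf,\sigma)$ satisfying these conditions a {\it formal triple}. Set
\[
s_{ij}=\tb(\gamma_{ij})-\rot(\gamma_{ij}).
\]
This odd integer is the self-linking number of the positive transverse pushoff of $\gamma_{ij}$. The {\it hexagon} of a formal triple is the cyclic sequence
\[
(s_{12},\,s_{13},\,s_{23},\,s_{21},\,s_{31},\,s_{32}),
\]
and a {\it block} is a string of cyclically consecutive entries. Relabeling the edges and vertices acts on the hexagon by dihedral symmetries.

\begin{theorem}\label{thm:main}
Fix a formal triple. The non-loose graphs in $S^3$ with these invariants, in all contact structures, are as follows.
\begin{enumerate}
\item There is such a graph in $\xi_0$ if and only if all entries of the hexagon are negative.
\item There is such a graph in $\xi_1$ if and only if the positive entries form exactly two maximal blocks, and at least one of these blocks consists of $1$'s.
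\item There is such a graph in $\xi_2$ if and only if at least one of the following holds:
\begin{enumerate}
\item all entries are positive and there is a block $(1,1)$;
\item all entries are positive and there is a block $(1,3,1)$;
\item there is a block $(a,1,1,b)$ with $a,b\geq5$.
\end{enumerate}
\item No other contact structure occurs. The graph is unique up to equivalence, unless the hexagon is a rotation of $(a,1,1,b,1,1)$ with $a,b\geq5$. In that case there are exactly two graphs.
\item The two graphs in the exceptional case differ by a relabeling. Hence non-loose graphs up to relabeling are classified by their invariants up to relabeling.
\end{enumerate}
\end{theorem}

A pair $(\tbbf,\rotbf)$ admits two choices of $\sigma$ if $\Rot=0$ and one if $\Rot=\pm1$. Thus the case of $\xi_0$ is the classification in \cite{LO-Theta}, which our proof recovers and does not assume.

In a general manifold, rotation numbers are computed in a ball in which the graph is trivial. They are well defined modulo the vectors with sum zero and entries in $\langle e(\xi),\pi_2(M)\rangle$. There is no ambiguity for non-loose graphs.

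\begin{theorem}\label{thm:general}
Let $(M,\xi)$ be a closed connected contact 3-manifold.
\begin{enumerate}
\item If $\xi$ is tight, Legendrian isotopy classes of graphs correspond bijectively to formal triples whose hexagon has only negative entries.
\item The non-loose graphs are exactly the sums $(M,\xi,\theta)\cong(M,\eta)\#(S^3,\xi_d,\theta')$, where $\eta$ is tight and $\theta'$ is listed in Theorem \ref{thm:main}. Two such sums are equivalent if and only if the structures $\eta$ are contactomorphic and the graphs $\theta'$ are equivalent.
\item If $\xi$ is overtwisted, each formal triple, taken modulo the above ambiguity, is realized by exactly one equivalence class of loose graphs.
\end{enumerate}
\end{theorem}

As in \cite{EF,GO}, the classification in overtwisted manifolds is up to contactomorphism. We do not determine how these classes split into Legendrian isotopy classes.

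Theorem \ref{thm:main} amounts to classifying the tight structures on a genus 2 handlebody whose dividing set bounds a pretzel surface. Our main tool is Honda's state traversal \cite{Honda-Gluing}, which Cofer applied to a genus 2 handlebody in \cite{Cofer}. The form of the answer was suggested by the computations of sutured torsion for pretzel surfaces in \cite{FJR}, although no Floer theory is used here.

\section{Background}

We use convex surface theory freely, including Giroux flexibility, Giroux's criterion, Legendrian realization and the classification of tight solid tori \cite{Honda1}. We also use the uniqueness of the tight ball \cite{Eliashberg92} and Legendrian connected sums \cite{EH}.

\subsection{Legendrian $\Theta$-graphs}

Let $\theta$ lie on a sphere $\Sigma\subset S^3$. It cuts $\Sigma$ into three {\it faces}. Since the vertices are trivalent, we may assume that the Legendrian ribbon $R_\theta$ is tangent to $\Sigma$ at both of them. Let $m_i$ be the number of right-handed half twists of $R_\theta$ along $e_i$, relative to $\Sigma$. The edge $e_i$ is {\it positive} if $m_i>0$. We have $2\tb(\gamma_{ij})=m_i+m_j$, so $\tbbf$ and $\sigma$ determine the oriented ribbon up to smooth isotopy.

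The two neighbors of $s_{ij}$ in the hexagon are $s_{ik}$ and $s_{kj}$. Directly from the definitions,
\begin{equation}\label{eq:relations}
s_{ij}+s_{ji}=m_i+m_j,\qquad \mu_{ij}:=s_{ik}+s_{kj}-s_{ij}=m_k\pm\Rot,
\end{equation}
where the sign is that of the permutation $(i,j,k)$. In particular, $\mu_{ij}$ is an odd integer within $1$ of $m_k$.

A standard neighborhood $\nu(\theta)\cong R_\theta\times[-1,1]$ has convex boundary with dividing set $\Gamma=\del R_\theta$. Its complement, the {\it exterior} $H$, is a handlebody. A diffeomorphism of $S^3$ preserving the labeled graph and its oriented ribbon is isotopic to the identity through such diffeomorphisms, because a diffeomorphism of $H$ fixing $\del H$ is isotopic to the identity rel boundary. So equivalence classes of non-loose graphs with given $\tbbf$ and $\sigma$ correspond to isotopy classes of tight structures on $(H,\Gamma)$.

\subsection{Legendrian unknots}

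The {\it type} of an oriented Legendrian knot is the pair $(\tb-\rot,\tb+\rot)$. A positive stabilization lowers the first entry by $2$, and a negative one lowers the second by $2$.

\begin{theorem}[\cite{EF}; see also \cite{Etnyre}]\label{thm:EF}
Non-loose oriented unknots in $S^3$ are determined up to equivalence by their type. The types that occur are the pairs of negative odd integers, in $\xi_0$, and the pairs of odd integers with minimum $1$, in $\xi_1$. A stabilization of a non-loose unknot in $\xi_1$ is non-loose if its type still has minimum $1$.
\end{theorem}

\begin{lemma}[\cite{DG}]\label{lem:core}
A Legendrian knot in a standard neighborhood of $K$ that is smoothly isotopic there to $K$ is obtained from $K$ by zero or more stabilizations.
\end{lemma}

\subsection{Convex disks and states}

Let $D$ be an oriented convex disk with Legendrian boundary and a tight neighborhood. Its dividing set consists of {\it chords}, which cut it into $N_+$ positive and $N_-$ negative regions, and $\del D$ has type $(1-2N_+,1-2N_-)$. Number the endpoints of the chords consecutively along $\del D$. A {\it leaf} is a chord joining consecutive endpoints. We call $D$ a {\it star} if $N_+=1$ or $N_-=1$. In a star, every second boundary interval is cut off by a leaf.

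If an edge lies on a convex surface, then pushing a finger of the dividing set across the edge stabilizes it, and removing a bigon destabilizes it.

Now let $D\subset H$ be a union of disjoint convex compressing disks whose Legendrian boundaries meet $\Gamma$. Cutting along $D$ leaves two copies of it in the boundary: $D^+$ on the upper side and $D^-$ on the lower side. A {\it state} is a dividing set on $D$ together with an isotopy class of contact structures on $H\smallsetminus D$. It is {\it tight} if that structure is tight. A {\it transition} removes from $H\smallsetminus D$ a bypass attached to one copy of $D$ and reattaches it to the other.

\begin{theorem}[Honda \cite{Honda-Gluing}]\label{thm:states}
A state defines a tight structure on $H$ if and only if every state reachable from it by transitions is tight. Two tight structures on $H$ are isotopic if and only if their states are related by transitions. When $H\smallsetminus D$ is a union of balls, a tight state is a dividing set on $D$ that gives one dividing circle on each ball, and a bypass exists if and only if its attachment leaves one circle on its ball.
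\end{theorem}

Transitions preserve $N_\pm$ for each disk. A transition that changes a tight state is attached along an arc meeting three distinct chords, so a star admits none.

Edge rounding joins an endpoint $x^+$ of $D^+$ to the next point of $\Gamma$ along $\del D$, and joins $x^-$ to the previous one. Consider a meridian disk of an unknot exterior that meets the dividing set minimally. In going once around the knot from $D^+$ to $D^-$, a dividing curve advances two places if $\tb>0$ and goes back two places if $\tb<0$. The endpoints are therefore joined by the rule
\begin{equation}\label{eq:shift}
x^+\sim(x+3)^-\quad\text{if }\tb>0,\qquad x^+\sim(x-1)^-\quad\text{if }\tb<0.
\end{equation}

Say that $x^+$ and $(x+1)^+$ are {\it capped} if they are joined by a dividing arc outside $D^+$ which, with the boundary interval between them, bounds a disk free of other dividing curves. The last condition is automatic on a tight ball. We use the same term for $D^-$. Here $D$ denotes a single disk of the system.

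\begin{lemma}\label{lem:bypass}
Suppose that $x^+$ and $(x+1)^+$ are capped in a tight state. Consider an attaching arc that runs along $\del D$ from the chord at $x$ to the chord at $x+1$, and meets one further chord. If that chord comes last, there is a bypass along the arc on the upper side. If it comes first, there is none. The same holds on the lower side with ``first'' and ``last'' exchanged.
\end{lemma}

\begin{proof}
On the boundary of $H\smallsetminus D$, these are the trivial bypass, which exists, and its mirror image, which would close the cap into a contractible circle \cite{Honda-Gluing}. As a check on the handedness, take the unknot with $(\tb,\rot)=(-3,0)$. Its three states must be related by transitions, and by \eqref{eq:shift} these are the ones the lemma provides.
\end{proof}

In particular, if $x^+,(x+1)^+$ are capped, a transition makes $\{x+1,x+2\}$ a leaf, changing only the chords at $x,x+1,x+2$. If $x^-,(x+1)^-$ are capped, a transition makes $\{x-1,x\}$ a leaf, changing only the chords at $x-1,x,x+1$.

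\section{Classification of $\Theta$-graphs in $S^3$}

After relabeling, either $m_2,m_3\leq0$ or $m_1,m_2>0$. We treat these cases in turn and translate the results into the language of the hexagon at the end.

\subsection{At most one positive edge}

\begin{proposition}\label{prop:one}
Fix a formal triple with $m_2,m_3\leq0$ and put
\[
\kappa=\big(\max(s_{12},s_{13}),\ \max(s_{21},s_{31})\big).
\]
A non-loose graph with these invariants exists if and only if $s_{23},s_{32}<0$ and $\kappa$ is the type of a non-loose unknot $K$. The graph is then unique. It is the connected sum, along $e_1$, of $K$ with a graph in $\xi_0$.
\end{proposition}

\begin{proof}
Let $\theta$ be non-loose. The face $B$ bounded by $\gamma_{23}$ can be made convex. A parallel copy of it misses $\theta$, so its dividing set is a nonempty union of chords and $s_{23},s_{32}<0$.

Let $\delta$ be the number of {\it through chords}, meaning those from $e_2$ to $e_3$. Legendrian realize an arc $\alpha\subset B$ from $v_1$ to $v_2$ that meets these chords once each and meets no others. If $m_i=0$ for $i=2$ or $3$, take $\alpha=e_i$. Let $K_B$ be the knot $e_1-\alpha$. The regions missed by $\alpha$ are the {\it side regions}. Each of $e_2,e_3$ is obtained from $\alpha$ by one stabilization for each side region on its side. A region of sign $\epsilon$ gives a stabilization of sign $\epsilon$ on $e_2$, and of sign $-\epsilon$ on $e_3$. Hence the type of $K_B$ is at least $\kappa$ in each entry. Equality holds exactly when no sign of stabilization occurs on both edges, and then we call $B$ {\it reduced}.

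Removing side regions destabilizes $\theta$ until $B$ consists of $\delta$ through chords, or of a single chord if $\delta=0$. Since stabilization is well defined, we may rearrange the side regions at will, keeping the number of each sign on each side.

{\it Step 1: $H\smallsetminus B$ is the exterior of $K_B$.} A neighborhood of $B\cup e_1$ is a tight ball with a contact 1-handle attached, so it is a standard neighborhood of some Legendrian knot $K'$. By Lemma \ref{lem:core}, $K_B$ is a stabilization of $K'$. The difference $\tb(K')-\tb(K_B)$ depends only on the dividing set of $B$. Every such dividing set occurs for a stabilization of some $G_l\subset(S^3,\xi_0)$ along $e_2$ and $e_3$. Indeed, if $\delta>0$ take $2l+2=\delta$ with $e_1$ the top edge, and if $\delta=0$ take $G_0$ with $e_1$ a lower edge. In these examples $\tb(K_B)=(m_1-\delta)/2=-1$ is maximal, so the difference is zero. Thus $K'=K_B$. In particular, $\theta$ is determined by $B$ and $K_B$, and it is the sum of $K_B$ with the example just described.

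{\it Step 2: $B$ can be taken to be reduced.} If it is not, there are side regions of opposite signs on the two sides. After rearranging them, and exchanging $e_2,e_3$ if necessary, there is a chord $c$ with a leaf on $e_2$ bordering the region on one side of it and a leaf on $e_3$ bordering the region on the other. We can also arrange that an endpoint of $c$ is next to the first leaf. Here $c$ is a through chord if $\delta>0$, and $c$ surrounds the first leaf if $\delta=0$.

Write the first leaf as $\{j,j+1\}$. The second rule of \eqref{eq:shift} holds along $e_2$. If $c$ ends at $j+2$, it shows that $(j+1)^+,(j+2)^+$ are capped. If $c$ ends at $j-1$, it shows that $(j-1)^-,j^-$ are capped. In either case Lemma \ref{lem:bypass} gives a transition along an arc meeting the two leaves and $c$. This transition increases $\delta$ by $2$, so the process ends with a reduced disk.

For a reduced disk, $K_B$ is non-loose of type $\kappa$. The invariants of $\theta$ then determine $K_B$, $\delta$ and the numbers of side regions. This proves necessity and uniqueness.

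{\it Step 3: existence.} Since $s_{23},s_{32}<0$, there is a chord diagram on $B$ with the required boundary signs and numbers $N_\pm$. Choose one with $\delta$ maximal; it is reduced by the move in Step 2. Glue in the exterior of $K$. The resulting graph has the prescribed $m_2,m_3,\sigma,s_{23},s_{32}$ and $\kappa$. By \eqref{eq:relations} the differences $s_{13}-s_{12}$ and $s_{31}-s_{21}$ are also as prescribed, so all its invariants are.

If $K$ lies in $\xi_0$, we are done. Otherwise consider a transition from a reachable tight state with disk $B$ to a state with disk $B'$. A neighborhood of $B$ and the bypass is a tight ball, since a copy of it lies in $H\smallsetminus B$. Adding a neighborhood of $e_1$ gives a standard neighborhood of an unknot $K''$. Its exterior lies in $H\smallsetminus B$, so $K''$ is non-loose in $\xi_1$. By Lemma \ref{lem:core}, $K_{B'}$ is a stabilization of $K''$, and its type is at least $\kappa$. Theorem \ref{thm:EF} shows that $K_{B'}$ is non-loose, so the new state is tight. Now apply Theorem \ref{thm:states}.
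\end{proof}

\subsection{Walls and splitting spheres}

For the rest of this section, until the final proof, assume $m_1,m_2>0$. Put $\gamma=\gamma_{12}$ and $n=\tb(\gamma)>0$.

Choose a Legendrian longitude $\lambda\subset\del\nu(\gamma)$ that meets the dividing set in $2n$ points, two of which are the points where $e_3$ leaves $\nu(\gamma)$. These two points cut $\lambda$ into arcs $\lambda_1,\lambda_2$ parallel to $e_1,e_2$. The two faces adjacent to $e_3$ form a disk $W$ with oriented boundary $\lambda$. It contains the arc $w=e_3\smallsetminus\nu(\gamma)$, which we call the {\it wall}. The wall cuts $W$ into disks $X\supset\lambda_1$ and $Y\supset\lambda_2$.

\begin{lemma}\label{lem:wall}
If $m_3\leq-2$, then $W$ can be made convex, keeping $w$ fixed. Its dividing set has $m_i$ endpoints on $\lambda_i$ and crosses $w$ in $-m_3-2$ points. The signs of the boundary intervals containing the ends of $w$ determine, and are determined by, $\sigma$. If there are no closed dividing curves, then
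\begin{align}
s_{12}&=2N_-(W)-1, & s_{21}&=2N_+(W)-1,\label{eq:W}\\
s_{13}&=1+2\big(k_--N_+(X)\big), & s_{31}&=1+2\big(k_+-N_-(X)\big),\label{eq:X}
\end{align}
where $k_\pm$ counts the intervals of sign $\pm$ between consecutive endpoints on $\lambda_1$. The same formulas for $Y$ give $s_{32}$ and $s_{23}$, respectively.
\end{lemma}

\begin{proof}
Identify $\nu(\gamma)$ with a thin round tube about the $x$-axis in $(S^1\times\RR^2,\ dz-y\,dx)$. Its dividing set is $\{z=0\}$, and we let $e_3$ leave parallel to the $y$-axis. Let $\lambda$ run alternately forwards along the singular lines $\{y=0\}$ and backwards along half a turn of the characteristic foliation.

In the $xy$-projection, $\lambda$ follows $\gamma$ and makes $2n$ small loops, whose tips lie on the dividing set. The loops are alternately counterclockwise with tip in $\{y>0\}$, and clockwise with tip in $\{y<0\}$. They are positive and negative stabilizations, respectively. At each tip $\lambda$ points along $-\del_x$, so $W$ is negatively tangent to $\xi$ at the former and positively tangent at the latter. This gives the statement about $\sigma$.

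The curve $\del X$ is obtained from $\gamma_{13}$ by inserting $k_-$ positive and $k_+$ negative loops, where $k_++k_-=m_1-1$. The half loops at the vertices change neither the writhe nor the winding number. So if $\tau$ is the twisting of $\xi$ along $w$ relative to $W$, then
\[
-\tfrac12m_1+\tau=\tb(\del X)=\tfrac12(m_1+m_3)-(m_1-1).
\]
Hence $2\tau=m_3+2\leq0$. Therefore $W$ can be made convex, and $w$ meets the dividing set $-2\tau$ times. The formulas follow by comparing the types of $\del W,\del X,\del Y$ with those of $\gamma,\gamma_{13},\gamma_{32}$.
\end{proof}

A neighborhood of $w$ lies in an invariant neighborhood of $W$. So cutting $H$ along $X\cup Y$ gives the same ball as cutting the exterior of $\gamma$ along $W$. A tight state for $X\cup Y$ is thus a chord diagram on $W$, drawn together with the wall, that closes up to one circle under $x^+\sim(x+3)^-$. Transitions are allowed only along arcs that miss the wall.

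We also need a {\it splitting sphere} $S$. It is perpendicular to $\Sigma$, meets $\theta$ exactly in $e_3$, and bounds balls $U_1\supset e_1$ and $U_2\supset e_2$. Suppose that $\theta$ is non-loose and $m_3<0$. Model a neighborhood of $e_3$ on the form $\cos z\,dx-\sin z\,dy$, with $e_3$ on the $z$-axis, $\gamma$ parallel to the $x$-axis, and $S=\{x=0\}$. There $S$ is convex with $|m_3|+1$ parallel dividing arcs, the outer two passing through $v_1$ and $v_2$. Make the rest of $S$ convex. By Giroux's criterion each dividing circle contains one of these arcs. The number of circles is odd, because $e(\xi)$ vanishes on $S$. The solid tori $V_i=U_i\smallsetminus\nu(\gamma)$ are tight, since the contact vector field pushes them off $\theta$.

Suppose that there is just one circle. Then $V_i$ is the exterior of a non-loose unknot $K_i$, obtained by closing $(U_i,e_i)$ with a standard ball and arc. The graph $\theta$ is the sum of a graph in $\xi_0$ with $K_1$ along $e_1$ and $K_2$ along $e_2$. By Lemma \ref{lem:core}, $\gamma_{i3}$ has the type of a stabilization of $K_i$. If $m_i+m_3\geq0$ for $i=1,2$, it follows that $\tb(K_i)\geq0$. Both knots then lie in $\xi_1$, and $\xi=\xi_2$.

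\begin{proposition}\label{prop:plumbing}
Fix a formal triple with $m_3\in\{0,-1\}$. A non-loose graph with these invariants exists if and only if $\min(s_{13},s_{31})=\min(s_{23},s_{32})=1$. It is unique, lies in $\xi_2$, and is the sum of $G_{m_3/2}$ with two non-loose unknots.
\end{proposition}

\begin{proof}
Let $E=S\cap H$. If $m_3=-1$, there are at most two dividing circles on $S$, hence one. This determines the two chords of $E$. Moreover
\[
\tb(K_1)+\tb(K_2)=\tb(\gamma)-1=\tb(\gamma_{13})+\tb(\gamma_{23}),
\]
so $K_i$ has the same type as $\gamma_{i3}$.

If $m_3=0$, then $S$ cuts $R_\theta$ along one arc into annuli that are ribbons for copies of $\gamma_{13}$ and $\gamma_{23}$. The disk $E$ has one chord, and $S$ has one dividing circle. Again $H\smallsetminus E$ consists of the exteriors of unknots $K_1,K_2$ with the types of $\gamma_{13},\gamma_{23}$, and $\xi$ is the sum of their ambient structures.

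In both cases $\tb(K_i)\geq0$, so Theorem \ref{thm:EF} gives necessity, uniqueness and $\xi=\xi_2$. Conversely, take $G_{m_3/2}$ with top edge $e_3$, labeled so as to have the given $\sigma$, and sum it with non-loose unknots $K_1,K_2$ of the required types. Then $E$ is a star and $H\smallsetminus E$ is tight, so the graph is non-loose by Theorem \ref{thm:states}.
\end{proof}

\subsection{A face that is a star}

Let $A\subset H$ be the face between $e_1$ and $e_2$. It is also a meridian disk for the exterior of $\gamma$, with $n$ chords, and \eqref{eq:W} holds with $A$ in place of $W$. So a non-loose graph has $s_{12},s_{21}\geq1$, and $A$ is a star exactly when one of these numbers equals $1$. The next proposition places no restriction on $m_3$.

\begin{proposition}\label{prop:star}
Fix a formal triple with $s_{12}=1$. A non-loose graph with these invariants exists if and only if $(s_{32},s_{13})$ is the type of a non-loose unknot $K$. It is unique. It lies in $\xi_1$ if $K$ lies in $\xi_0$, and in $\xi_2$ if $K$ lies in $\xi_1$.
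\end{proposition}

\begin{proof}
The star $A$ has the same dividing set as a meridian disk for the non-loose unknot of type $(1,2n-1)$. So $Q=\nu(\gamma)\cup\nu(A)$ is the complement of a tight ball in $(S^3,\xi_1)$. The ball $Q$ and the points where $e_3$ leaves it are determined by $m_1,m_2,\sigma$. The arc $e_3$ in the complementary ball closes up to an unknot $K$, oriented along $e_3$, whose exterior is $H\smallsetminus A$.

By Theorem \ref{thm:states}, $\theta$ is non-loose if and only if $K$ is. Thus the non-loose graphs with these values of $m_1,m_2,\sigma,s_{12}$ are the sums $\theta^0\#K$ along $e_3$, where $\theta^0\subset(S^3,\xi_1)$ corresponds to the unknot with $\tb=-1$. It remains to show that $\theta^0$ has $s_{13}=s_{32}=-1$. For then $K$ has type $(s_{32},s_{13})$, and this pair determines the other invariants by \eqref{eq:relations}.

Construct a graph $\theta'$ from the non-loose unknot $\gamma$ as follows. Let $W$ be the star with $n$ positive leaves, and draw a wall with the ends prescribed by $m_1,m_2,\sigma$ and with as few crossings as possible. If $p\in\{0,1,2\}$ of its ends lie in positive intervals, it has $p$ crossings, so $m_3=-2-p$. On $X$ we have $N_+=k_++p$ and $k_-=k_++p-1$. Hence $s_{13}=-1$ by \eqref{eq:X}, and likewise $s_{32}=-1$.

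The knot $K$ associated with $\theta'$ lies in $\xi_0$. If it had $\tb<-1$, we could destabilize $e_3$ and obtain a non-loose graph in $\xi_1$ with $m_3=-p$. For $p=0,1$ this contradicts Proposition \ref{prop:plumbing}. For $p=2$, Lemma \ref{lem:wall} would give a wall that joins two different positive regions of the star without crossing a chord, which is impossible. So $\theta'=\theta^0$.
\end{proof}

\subsection{The remaining graphs with two positive edges}

Suppose that $m_3\leq-2$ and $s_{12},s_{21}\geq3$, so that $W$ is not a star. Chords and leaves below are those of $W$, and they may cross the wall. A {\it run} is a maximal sequence of leaves $\{j,j+1\},\{j+2,j+3\},\dots$.

For $r_1,r_2\geq1$, let $W_g(r_1,r_2)$ be the following diagram. Going around $\del W$ we meet
\[
\ell_1,\dots,\ell_{r_1},\quad a_1,\dots,a_g,\quad \ell'_1,\dots,\ell'_{r_2},\quad b_g,\dots,b_1.
\]
The $\ell_i$ and the $\ell'_i$ are two runs of leaves, and the endpoints $a_i,b_i$ are joined by a chord $c_i$. The regions between consecutive chords $c_i$ are the {\it strips}.

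\begin{lemma}\label{lem:normal}
Let $\theta$ be non-loose.
\begin{enumerate}
\item In every state of $\theta$, each leaf has both endpoints on one arc $\lambda_i$, and uses neither the first nor the last endpoint on that arc.
\item Some state of $\theta$ has diagram $W_g(r_1,r_2)$ with $g\in\{2,3\}$, with the $\ell_i$ on $\lambda_1$, the $\ell'_i$ on $\lambda_2$, and both ends of the wall in strips.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{j,j+1\}$ be a leaf. By \eqref{eq:shift}, the points $(j+3)^-,(j+4)^-$ are capped. So $\{j+3,j+4\}$ is not a leaf. Moreover, if no end of the wall separates $j+2,j+3,j+4$, a transition makes $\{j+2,j+3\}$ a leaf and changes only the chords at these three points. The same statements hold in the backward direction, since $(j-3)^+,(j-2)^+$ are capped.

Start from any leaf, and use these transitions to lengthen its run for as long as possible. Number the endpoints outside the final run $1,\dots,L$. They are matched among themselves, and $L\geq4$ because $W$ is not a star. Neither $\{1,2\}$ nor $\{2,3\}$ is a leaf, so in fact $L\geq6$. Since the run cannot be lengthened, one end of the wall lies between $1$ and $3$, and the other lies between $L-2$ and $L$. Thus the final run lies on one arc $\lambda_i$, with one or two spare endpoints at each end. It contains the original leaf, which proves (1).

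The endpoints $1,\dots,L$ contain a leaf, and by (1) it lies on the other arc. Lengthen its run in the same way. These transitions involve only endpoints on that arc, so the first run survives. The two runs are now separated by two gaps of two to four endpoints. By (1) the gaps contain no leaves. Hence they are joined by $g$ parallel chords, with $2\leq g\leq4$. If $g=4$, the chords $c_2^+,(\ell'_1)^-,c_3^+,\ell_1^-$ close up to a circle, so the state is not tight. This proves (2).
\end{proof}

Conversely, the diagrams $W_2(r_1,r_2)$ and $W_3(r_1,r_2)$ give tight states. To see this, consider a run on the points $1,\dots,2r$. Its two copies contain no closed circle, and they join
\[
(-2)^+\text{ to }(-1)^+,\qquad 0^+\text{ to }(2r+1)^-,\qquad (2r+2)^-\text{ to }(2r+3)^-.
\]
So the number of circles does not depend on $r_1,r_2$. When $r_1=r_2=1$, the diagram has $g+2$ parallel chords and gives $\gcd(3,g+2)=1$ circle.

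\begin{proposition}\label{prop:two}
Fix a formal triple with $m_3\leq-2$ and $s_{12},s_{21}\geq3$. There is one non-loose graph with these invariants if condition (3b) of Theorem \ref{thm:main} holds, and one for each block as in (3c). These graphs are pairwise inequivalent, and there are no others.
\end{proposition}

\begin{proof}
Begin with the state in Lemma \ref{lem:normal}(2) and remove the bigons between the wall and the chords. This presents a non-loose $\theta$ as a stabilization along $e_3$ of a graph whose wall has the fewest possible crossings. We decide which stabilizations are non-loose. Recall that stabilizations commute and that a stabilization of a loose graph is loose. Assume that the leaves $\ell_i$ cut off positive regions. The other case is obtained by exchanging each $s_{ij}$ with $s_{ji}$.

{\it The case $g=2$.} The minimal wall lies in the strip, so $m_3=-2$. Both $X$ and $Y$ are stars, and the graph is non-loose. Lemma \ref{lem:wall} gives
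\[
(s_{32},s_{12},s_{13})=(1,3,1),\qquad m_i=2r_i+2\quad(i=1,2),
\]
and all entries of the hexagon are positive.

Conversely, suppose (3b) holds. The middle entry of the block has $\mu=-1$, so it is $s_{12}$ or $s_{21}$. By \eqref{eq:relations}, this forces $m_3=-2$ and determines $\sigma$. Positivity of the hexagon gives $m_1,m_2\geq4$. So the triple arises from exactly one of these graphs.

The two stabilizations of $e_3$ are given by pushing a finger of $c_2$ into $X$, and by pushing a finger of $c_1$ into $Y$. They have opposite signs, since they add regions of opposite signs to $X$. After the first, $X$ contains an attaching arc meeting $\ell_{r_1},c_1,c_2$. The points $(a_1-1)^+,a_1^+$ are capped by $(\ell'_1)^-$. So a transition makes $\{a_1,a_2\}$ a leaf, and the graph is loose by Lemma \ref{lem:normal}(1). The second stabilization is loose by symmetry.

{\it The case $g=3$.} The minimal wall lies in the two strips and crosses $c_2$ at most once. Note that
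\begin{equation}\label{eq:caps}
a_1^+,a_2^+\text{ are capped by }(\ell'_1)^-,\qquad b_2^-,b_1^-\text{ are capped by }(\ell'_{r_2})^+.
\end{equation}

The stabilization that adds a positive region to $X$ is given by pushing a finger of $c_1$ or $c_3$ across the wall. Afterwards some attaching arc meeting $c_1,c_2,c_3$ misses the wall. By \eqref{eq:caps}, a transition makes $\{a_2,a_3\}$ a leaf. This leaf closes up with $\ell_{r_1}$, so the graph is loose.

Stabilizations of the other sign make the wall zigzag across $c_2$, meeting it at successive points and staying in the two strips. We claim that such a state admits no nontrivial transition. In $X$, each piece of $c_2$ cuts off a region containing no other chord, and all these pieces border the same region as $c_1$. So an arc meeting three distinct chords of $X$ meets some $\ell_i$, then $c_1$, then a piece of $c_2$.

Whether a bypass exists depends only on the isotopy class of the arc relative to the dividing circle of the ball. We may therefore slide the arc in $W$ to run past $a_1,a_2$, with $\ell_i$ coming first. We may also slide it to run past $b_2,b_1$, with $\ell_i$ coming last. By \eqref{eq:caps} and Lemma \ref{lem:bypass}, there is no bypass on either side. The argument for $Y$ is symmetric. By Theorem \ref{thm:states}, all these graphs are non-loose, and distinct states give inequivalent graphs.

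Here $N_+(W)=r_1+2$ and $N_-(W)=r_2+2$. On $X$ we have $N_+=k_-=r_1+1$, and on $Y$ we have $N_-=k_+=r_2+1$. Therefore
\[
(s_{12},s_{13},s_{23},s_{21})=(2r_2+3,\,1,\,1,\,2r_1+3).
\]

Conversely, the two $1$'s in a block as in (3c) have $\mu\geq5$, so the ends of the block are $s_{12}$ and $s_{21}$. The block determines $r_1,r_2$ and the sign of the leaves. The two strips have opposite signs, so $\sigma$ determines the strips in which the wall ends. Finally, $m_3$ determines the number of crossings, which has the correct parity. By \eqref{eq:relations}, these data determine the rest of the hexagon. So each block is realized by exactly one state.
\end{proof}

\begin{lemma}\label{lem:ambient}
The graphs of Proposition \ref{prop:two} lie in $\xi_2$. Each is obtained, by zero or more stabilizations, from the sum of a graph in $\xi_0$ with two non-loose unknots in $\xi_1$.
\end{lemma}

\begin{proof}
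We may assume that the wall is minimal, so that $m_3\in\{-2,-3\}$ and $m_1,m_2\geq4$. The splitting sphere $S$ has one or three dividing circles. If it has one, we are done.

Suppose it has three. Since the $V_i$ are tight, a circle missing both vertices must separate them. So the three circles are parallel and the outer two pass through $v_1$ and $v_2$. Each $\del V_i$ then has two dividing curves. They are parallel to the meridian of $\gamma$, which is a longitude of $V_i$, so the tight structure on $V_i$ is unique.

The only remaining parameters for the exterior of $\gamma$ are the coorientation and the integer framings of the two arcs of $\gamma$. A Dehn twist about the middle circle preserves the dividing set of $S$ and moves one unit of framing from one arc to the other. Hence the contact exterior of $\gamma$ is determined, up to coorientation, by $n$.

This reasoning also applies to a graph $\theta^0$ from the proof of Proposition \ref{prop:star} with $(m_1,m_2,m_3)=(2,2n-2,-2)$. That graph lies in $\xi_1$, so its splitting sphere has three circles, and its cycle $\gamma$ is non-loose. Therefore our $\gamma$ is non-loose too. By Theorem \ref{thm:EF}, this contradicts $s_{12},s_{21}\geq3$.
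\end{proof}

\subsection{Three positive edges}

\begin{proposition}\label{prop:three}
If $\theta$ is non-loose and $m_1,m_2,m_3>0$, then some $s_{ij}$ equals $1$.
\end{proposition}

\begin{proof}
Cut $H$ along all three faces into an upper and a lower ball. It suffices to reach a state in which some face is a star.

Along an edge with $m$ half twists, $\Gamma$ meets the left face in points $L_0,\dots,L_m$ and the right face in points $R_0,\dots,R_m$, numbered from $v_1$. The points with index $0$ or $m$ are {\it corners} and are shared with the neighboring edge. Chords end at half-integer positions. The part of $\Gamma$ along the edge consists of an {\it even helix} $L_0,R_1,L_2,\dots$ and an {\it odd helix} $R_0,L_1,R_2,\dots$. The arcs $L_jR_{j+1}$ lie above $\Sigma$ and the arcs $R_jL_{j+1}$ lie below. Call a point {\it marked} if the two endpoints next to it form a leaf.

{\it Marks spread along a helix.} Suppose $L_j$ is marked and $j\leq m-2$. On the upper ball, its leaf caps the endpoints $j+\frac52,j+\frac32$ of the right face, whose boundary is oriented towards $v_1$. So a transition marks $R_{j+1}$. It changes only the chords of that face at $j+\frac12,j+\frac32,j+\frac52$. By rotational symmetry, a mark spreads in the same way from either face and in either direction, to any adjacent point of its helix that is not a corner.

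If a helix has a marked point, we can therefore {\it fill} it, that is, mark all its points other than corners. Filling can unmark a non-corner point of another edge only if that point lies in a common face, at even distance from the points being marked. Two even helices on different edges occupy opposite parity classes in their common face, and so do two odd helices. So filling one of them leaves the other filled.

Suppose some edge has $m_i=1$. In a face adjacent to it, every point of $\Gamma$ belongs to the other edge of that face. Fill a helix through a marked point of the face. Only two consecutive endpoints remain, so the face is a star.

Now assume that all $m_i\geq2$. Fill some helix, say on $e_1$. Each face adjacent to $e_1$ then has a further leaf that marks a corner or a point of its other edge. If one of these marks lies on a helix of $e_2$ or $e_3$ of the same kind as the first, fill that helix. Otherwise both marks lie on helices of the other kind. Fill the one on $e_2$, which does not affect the face between $e_3$ and $e_1$, and then fill the one on $e_3$. In either case two helices of the same kind are filled.

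After relabeling, and turning $\Sigma$ over if necessary, these are the even helices of $e_1$ and $e_2$, and $e_1,e_2,e_3$ are counterclockwise at $v_1$. The points $R_1$ of $e_1$ and $e_2$ are marked. Follow the dividing circle of the upper ball from the endpoint $\frac12$ on the right of $e_3$. It passes through the leaf at $R_1$ of $e_2$, then through the leaf at $R_1$ of $e_1$, and returns at the endpoint $\frac32$ on the right of $e_3$. These two endpoints are therefore capped, and a transition marks the corner $R_0$ of $e_3$.

Spread this mark along the odd helix of $e_3$ as far as index $m_3-2$. None of these transitions disturbs the two filled helices. If the $m_i$ are even, the face between $e_2$ and $e_3$ now has every second point marked, except possibly its corner at $v_2$. If the $m_i$ are odd, the same holds for the face between $e_3$ and $e_1$. The last two endpoints of that face must be joined, so it is a star.
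\end{proof}

\subsection{The hexagon}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We compare conditions (1)--(3) with the propositions above, using \eqref{eq:relations}. Note that (3c) gives two adjacent values $\mu\geq5$, so it requires two positive edges. Condition (3b) gives a value $\mu=-1$. The exceptional hexagon gives two opposite values $\mu\leq-3$, so it requires an edge with $m_k\leq-3$.

{\it Suppose $m_2,m_3\leq0$.} If $s_{23}>0$, then $s_{32}<0$, $s_{13}\geq s_{12}$ and $s_{21}\geq s_{31}$. The positive entries then form one proper block, and none of (1)--(3) holds. The case $s_{32}>0$ is symmetric. If $s_{23},s_{32}<0$, then (3) fails, while (1) and (2) say that $\kappa$ is the type of a non-loose unknot in $\xi_0$ and in $\xi_1$, respectively. So the theorem follows from Proposition \ref{prop:one}.

{\it Suppose $m_1,m_2>0$.} Write the hexagon as $(a,x,y,b,y',x')$, where $a=s_{12}$. After exchanging $e_1,e_2$ we may assume $a\leq b$. Then
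\[
a+b\geq2,\qquad y\geq x+1-a,\qquad y'\geq x'+1-a.
\]
In particular (1) fails. If $a<0$, the positive entries form one proper block and $b\geq3$, so (2) and (3) fail as well. There is no non-loose graph in this case, by the remark before Proposition \ref{prop:star}.

So let $a\geq1$. If there are two maximal positive blocks, they contain $a$ and $b$ respectively. When $a=1$, we have $y\geq x$ and $y'\geq x'$. Hence (2) holds exactly when $a=1$ and $x,x'<0$. These are the graphs in $\xi_1$ from Proposition \ref{prop:star}, and all other graphs found above lie in $\xi_2$. It remains to match those with (3).

\begin{itemize}
\item Let $m_3>0$. By Propositions \ref{prop:three} and \ref{prop:star}, a graph in $\xi_2$ exists exactly when some entry $1$ has neighbors with minimum $1$, and it is unique. Since every $\mu_{ij}$ is positive, any block $(1,1)$ has this property and forces all entries to be positive. So the condition is (3a), which includes (3c) here. Condition (3b) does not occur.

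\item Let $m_3\leq0$ and $a=1$. Then $x+x'\leq2$ and (3c) fails. So (3) holds exactly when $x=x'=1$, which is the condition in Proposition \ref{prop:star}.

\item Let $m_3\in\{0,-1\}$ and $a\geq3$. The condition in Proposition \ref{prop:plumbing} says that all entries are positive and that one of the pairs $(x,y)$, $(x',y')$, $(x,x')$, $(y,y')$ equals $(1,1)$. The first two cases are (3a). The last two are (3b), since $\mu_{12},\mu_{21}\geq-1$. Condition (3c) forces $m_1,m_2\geq4$, and then it implies (3a).

\item Let $m_3\leq-2$ and $a\geq3$. Conditions (3b) and (3c) exclude each other. Suppose (3a) holds, say with $x=y=1$. Then $a\geq x'+2$ and $b\geq y'+2$, so either (3b) or (3c) holds. Now Proposition \ref{prop:two} and Lemma \ref{lem:ambient} give the result. There are two blocks as in (3c) exactly when the hexagon is exceptional.
\end{itemize}

This proves (1)--(4). In the exceptional case $\tbbf=(m,1,1)$ and $\rotbf=(\Rot,0,0)$, and the two graphs differ in the sign of the regions cut off by the leaves on $\lambda_1$. Exchanging $v_1,v_2$ reverses the orientation of $W$, so it changes this sign. Exchanging $e_1,e_2$ reverses the orientation and also swaps the two runs, so it preserves the sign. If $\Rot=0$, the first relabeling preserves the formal triple. If $\Rot=\pm1$, the composition of the two does. This proves (5).
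\end{proof}

Theorem \ref{thm:ambient} follows at once. For Theorem \ref{thm:nonsimple}, take $\tbbf=(m,1,1)$, with $\rotbf=(0,0,0)$ for odd $m$ and $\rotbf=(1,0,0)$ for even $m$. The hexagon is exceptional for every $m\geq5$.

\section{Other contact manifolds}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) A ball with convex boundary containing the graph is tight, hence a Darboux ball, and any two Darboux balls are contact isotopic. Contactomorphisms of $(S^3,\xi_0)$ are contact isotopic to the identity \cite{Eliashberg92}, and an isotopy of graphs can be made to miss a point. So Theorem \ref{thm:main} gives existence and uniqueness. The invariants distinguish the graphs because the Euler class of a tight structure vanishes on $\pi_2(M)$.

(2) The exterior of $\theta$ is $H\#M$. If it is tight, cutting along a convex sum sphere and capping off with tight balls gives the decomposition. Conversely, a connected sum of tight manifolds is tight \cite{Colin,Honda-Gluing}.

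For uniqueness we follow the proof of unique prime decomposition for tight manifolds \cite{DG-prime}. Cut the exterior along a system of convex spheres and cap off, so that all pieces are irreducible. Any two such systems are related by isotopies and by adding or deleting disjoint spheres. By Colin's theorem, isotopies do not change the contact pieces. Adding a sphere splits off only a tight $S^3$. None of these operations moves $\del H$. So the tight structure on $H$ rel boundary, and those on the irreducible summands of $M$, depend only on $\theta$. They determine $\theta'$ and $\eta$, since $S^1\times S^2$ has a unique tight structure. The converse holds because contact connected sum is well defined.

(3) First consider the ambiguity in $\rotbf$. The trivializations of $\xi|_\theta$ given by two balls differ by a class in $H^1(\Theta;\ZZ)$, whose value on each cycle is the value of $e(\xi)$ on a sphere. Every such class occurs, as one sees by sweeping an edge across embedded spheres.

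For existence, start with $G_{-1/2}$ or $G_0$ in a Darboux ball, labeled so as to have the given $\sigma$. The overtwisted structure on $S^3$ homotopic to $\xi_0$ contains loose unknots with all invariants for which $\tb+\rot$ is odd \cite{Etnyre}. Summing with this structure does not change $\xi$ \cite{Eliashberg89}. Sum $e_i$ with such an unknot having $(\tb,\rot)=(p_i-1,q_i)$, where $p_i\equiv q_i \pmod 2$. This adds $p_i+p_j$ to $\tb(\gamma_{ij})$ and $q_i-q_j$ to $\rot(\gamma_{ij})$. Since $\sigma$ determines $\Rot$ and the parity of the $m_i$, every formal triple with this $\sigma$ is obtained.

For uniqueness we adapt the argument for knots in \cite{Etnyre}. Let $\theta,\theta'$ be loose, with equal invariants in balls $U,U'$. There is a smooth isotopy $f_t$ of $M$ such that $f_1$ takes $(U,\theta)$ to $(U',\theta')$ and is a contactomorphism on $\nu(\theta)$. The plane fields $f_t^*\xi$ restrict to a loop of plane fields on $\nu(\theta)$. The class of this loop in
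\[
\pi_1\operatorname{Map}(\Theta,S^2)\cong H^1(\Theta;\ZZ)
\]
is, up to sign, half the difference of the two rotation vectors. It therefore vanishes, and $\xi$ is homotopic to $f_1^*\xi$ rel $\nu(\theta)$. Both structures are overtwisted on the exterior, so they are isotopic rel $\nu(\theta)$ \cite{Eliashberg89}. Gray's theorem now gives the equivalence.
\end{proof}

\section{Nondestabilizable graphs}

\begin{proof}[Proof of Theorem \ref{thm:nondestab}]
A loose graph is a stabilization by Theorem \ref{thm:general}(3). For non-loose graphs, Theorem \ref{thm:general} lets us look for destabilizations in $S^3$.

A graph in $\xi_0$ has at most one positive edge. In Step 1 of the proof of Proposition \ref{prop:one}, we wrote it as the sum of a stabilization of some $G_l$ with an unknot in $\xi_0$. So it is itself a stabilization of $G_l$. As observed in \cite{LO-Theta}, every edge of $G_l$ lies in a cycle with $\tb=-1$. Hence $G_l$ does not destabilize in any tight manifold.

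By Theorem \ref{thm:EF}, every non-loose unknot in $\xi_1$ is a stabilization. So is any graph having such an unknot as a summand. By Propositions \ref{prop:one}, \ref{prop:plumbing}, \ref{prop:star} and \ref{prop:three} and Lemma \ref{lem:ambient}, the only non-loose graphs in $\xi_1$ or $\xi_2$ left to consider are the graphs $\theta^0$.

Take the graph $\theta^0$ with parameters $(m_1+2,m_2,\sigma)$ and stabilize $e_1$ negatively. The cycle $\gamma_{12}$ stays non-loose, so the graph does too. The values $s_{12}=1$ and $s_{13}=s_{32}=-1$ are unchanged. By Proposition \ref{prop:star}, the result is the graph $\theta^0$ with parameters $(m_1,m_2,\sigma)$, which is therefore a stabilization.
\end{proof}

\end{document}
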